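\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\vD}{\vec{\Delta}}
\newcommand{\vP}{\vec{P}}
\newcommand{\vp}{\vec{p}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Heat kernel on one-forms]{Large time bounds for the heat kernel on one-forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Coulhon--Zhang upper bound for the heat kernel on one-forms, where the negative part of the Ricci curvature lies in $L^p$ and is strongly subcritical with constant $A$. One argument covers all $p$. For $p>2$ it lowers the power of time from $(p-1+\eps)A$ to $(p/2+\eps)A$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Coulhon and Zhang \cite{CZ}, a large time pointwise bound for the heat kernel on one-forms, and improves its exponent.

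Throughout, $M$ is a complete, connected, non-compact Riemannian manifold, with distance $d(x,y)$ and open balls $B(x,r)$. The volume of a set $E$ is written $|E|$. The operators $\Delta=d^*d$ on functions and $\vD=d^*d+dd^*$ on one-forms generate semigroups $P_t=e^{-t\Delta}$ and $\vP_t=e^{-t\vD}$, with kernels $p_t$ and $\vp_t$. We write $|\vp_t(x,y)|$ for the operator norm, $\|T\|_{a,b}$ for the norm of $T:L^a\to L^b$, and $a'$ for the exponent conjugate to $a$. The space $W^{1,2}$ consists of the functions or forms that lie in $L^2$ together with their covariant derivative.

The problem is the following.

\medskip
{\it If $p_t$ has a Gaussian upper bound and the Ricci curvature is allowed to be negative, by what power of $t$ can $\vp_t$ exceed that bound?}
\medskip

We work under the hypotheses of \cite{CZ}.

\medskip
{\it Assumption (A). Volume doubling: $|B(x,2r)|\le C|B(x,r)|$ for all $x\in M$ and $r>0$.}

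\medskip
{\it Assumption (B). For all $x,y\in M$ and $t>0$,}
\[
p_t(x,y)\le \frac{C}{|B(x,\sqrt t)|}\exp(-c\,d^2(x,y)/t).
\]

{\it Assumption (C). The Ricci curvature has a constant lower bound.}

\medskip
{\it Assumption (D). Unit balls do not collapse: $\inf_x|B(x,1)|>0$.}
\medskip

By $(A)$ there is $\nu>0$ such that $|B(x,s)|\le C(s/r)^\nu|B(x,r)|$ for $s\ge r$. With $(D)$ and Bishop's theorem, this gives
\begin{equation}\label{vol}
c\le |B(x,\sqrt t)|\le Ct^{\nu/2},\qquad t\ge1 .
\end{equation}

Let $V\ge0$ be the negative part of the lowest eigenvalue of $\Ric$. It is bounded by $(C)$. One calls $\Delta-V$ {\it strongly positive with constant} $A\in[0,1)$ if
\begin{equation}\label{sp}
\int_M Vf^2\le A\int_M|df|^2,\qquad f\in C_0^\infty(M).
\end{equation}
Bochner's formula $\vD=\nabla^*\nabla+\Ric$, inequality \eqref{sp} for $f=|\eta|$, and Kato's inequality $|d|\eta||\le|\nabla\eta|$ then give
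\begin{equation}\label{boch}
\|d\eta\|_2^2+\|d^*\eta\|_2^2\ \ge\ \|\nabla\eta\|_2^2-A\|d|\eta|\|_2^2\ \ge\ (1-A)\|\nabla\eta\|_2^2 .
\end{equation}
By density, this holds for all one-forms $\eta\in W^{1,2}$, and $W^{1,2}$ is the form domain of $\vD$.

Besides the commutation $dP_t=\vP_td$ and textbook interpolation and elliptic regularity, we use three published facts.

\medskip
(i) {\it Domination} (\cite{HSU}; see also the appendix of \cite{CDS}). If $W$ is a bounded function and $\Ric+W\ge0$, then $|e^{-t(\vD+W)}\omega|\le P_t|\omega|$. In particular $|\vp_t|\le e^{t\|V\|_\infty}p_t$. Hence, by $(A)$, $(B)$, $(D)$, each $\vP_t$ is bounded from $L^a$ to $L^b$ for $1\le a\le b\le\infty$.

\medskip
(ii) {\it Scalar estimates.} One has $\|\Delta P_t\|_{r,r}\le C/t$ for $1<r<\infty$ \cite{St}. Under $(A)$ and $(B)$, $d\Delta^{-1/2}$ is bounded on $L^r$ for $1<r\le2$ \cite{CD0}, so that $\|dP_t\|_{r,r}\le Ct^{-1/2}$ in this range.

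\medskip
(iii) {\it Off-diagonal bounds} \cite[Theorems 4 and 6]{Sik}. Let $j\in\mathbb N$. Suppose that, for $z=x,y$ and all $r>0$, the kernel of $(1+r^2\vD)^{-j/4}$ at $(z,\cdot)$ has $L^2$ norm at most $W_z(r)$. Then, if $\rho=d(x,y)>\sqrt t$,
\[
|\vp_t(x,y)|\le C_j\,W_x(t/\rho)\,W_y(t/\rho)\,e^{-\rho^2/4t}.
\]

Our argument has two halves. The resolvent of $\vD$, after smoothing at unit scale, is bounded on $L^q$ up to a logarithm for $2<q<4/A$. Any such bound, together with $V\in L^p$ for some $p\ge2$, limits the excess of $\vp_t$ over the Gaussian to $t^{2p/q+\eps}$.

\section{Upper bounds on one-forms under strong positivity}

Here is the theorem of \cite{CZ}.

\begin{theorem}\label{main}
Assume $(A)$--$(D)$, that $\Delta-V$ is strongly positive with constant $A$, and that $V\in L^p(M)$ for some $1\le p<\infty$. For every $0<c<1/4$ there is $C$ such that
\begin{equation}\label{goal}
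|\vp_t(x,y)|\le C\min\Big\{\frac{t^{\alpha}}{|B(x,\sqrt t)|},\,1\Big\}\exp(-c\,d^2(x,y)/t)
\end{equation}
for all $x,y\in M$ and $t\ge1$, where
\[
\alpha=\begin{cases}
(1+\eps)A,\ \text{ for any }\eps>0, & \text{if }p=1,\\
(p-\eps)A,\ \text{ for some }\eps>0, & \text{if }1<p<2,\\
(p-1+\eps)A,\ \text{ for any }\eps>0, & \text{if }p\ge2,
\end{cases}
\]
and $C$ may depend on $\eps$.
\end{theorem}

All three cases are contained in the next statement. For $1<p<2$ take $\eps=(p-1)/2$, and for $p\ge2$ note that $p/2\le p-1$.

\begin{theorem}\label{better}
Under the hypotheses of Theorem \ref{main}, estimate \eqref{goal} holds, for every $\eps>0$, with
\[
\alpha=\big(\max\{p/2,1\}+\eps\big)A .
\]
\end{theorem}

{\it Remark.} The proof in \cite{CZ} goes through the semigroup of $\Delta-V$. It combines a weighted energy estimate, a Faber--Krahn argument on level sets, three different $L^1$ estimates according to the value of $p$, and the Feynman--Kac formula. In the arXiv version, the $L^1$ estimate for $p\ge2$ (Section 2.2, Case 3, Step 3) uses the $L^p$ norm of $V$ on $M\times\mathbb R^3$, which is infinite unless $V=0$. The proof below works on forms and is independent of that step. We neither use nor prove the scalar estimate \cite[Theorem 2.2]{CZ}.

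\medskip
The closest later results are those of Magniez \cite{Ma} and Magniez and Ouhabaz \cite{MO}. The method of Liskevich and Semenov \cite{LS} shows that $\vP_t$ contracts $L^q$ for $2\le q\le 2/(1-\sqrt{1-A})$, a range which shrinks to a point as $A\to1$. In \cite{Ma,MO} this range is enlarged by a factor depending on $\nu$, and \cite{MO} deduces \eqref{goal} with an exponent depending on $\nu$ instead of $p$; see also \cite{BCS}. Bounds with $\alpha=0$, under conditions on the curvature at infinity, are proved in \cite{De,CDS}.

Several of our devices are borrowed. Section \ref{poin} uses Nash's method, and Duhamel's formula as in \cite{DS,CZ}. In Section \ref{lq}, Step 2 is the Gagliardo--Nirenberg integration by parts; related multiplicative inequalities appear in \cite{CD}. Step 3 uses Agmon's extra variable \cite{Ag} and the nonlinear gauge of $L^p$ Hodge theory \cite{SS,Ste}. Bochner's formula was applied to $p$-harmonic forms in \cite{U}, and combined with \eqref{sp} in, for instance, \cite{DT}. We have not found the dimension-free inequality \eqref{kato}, or the range $q<4/A$, in the literature.

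Section \ref{poin} derives the pointwise bound from an $L^q$ estimate, Section \ref{lq} proves that estimate, and Section \ref{end} concludes. The hypotheses of Theorem \ref{main} are in force from now on.

\subsection{Pointwise estimates}\label{poin}

We first put (iii) in a convenient, well-known form.

\begin{proposition}\label{off}
Let $\Lambda>0$ satisfy $\Lambda(z,s)\le C(r/s+s/r)^\kappa\Lambda(z,r)$ for some $\kappa\ge0$, and $\Lambda(z',r)\le C\Lambda(z,r)$ whenever $d(z,z')\le r$. If $|\vp_t(z,z)|\le\Lambda(z,\sqrt t)$ for all $z\in M$ and $t>0$, then for every $c<1/4$,
\[
|\vp_t(x,y)|\le C\Lambda(x,\sqrt t)\exp(-c\,d^2(x,y)/t).
\]
\end{proposition}

\begin{proof}
By the semigroup law, $\|\vp_t(z,\cdot)\|_2^2\le C\Lambda(z,\sqrt t)$. For $d(x,y)\le\sqrt t$, apply Cauchy--Schwarz. Otherwise use
\begin{equation}\label{sub}
(1+t\vD)^{-m}=\frac1{\Gamma(m)}\int_0^\infty s^{m-1}e^{-s}\vP_{st}\,ds
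\end{equation}
to see that (iii) applies, for large $j$, with $W_z=C\Lambda(z,\cdot)^{1/2}$. Changing the centre and the radius in $\Lambda$ costs a power of $d(x,y)/\sqrt t$, which is absorbed since $c<1/4$.
\end{proof}

The quantity $|\vp_t(z,z)|$ is non-increasing in $t$. By (i) we may therefore take $\Lambda(z,r)=C(1+r^{-\nu})$, and so, for every $c<1/4$,
\begin{equation}\label{crude}
|\vp_t(x,y)|\le C\exp(-c\,d^2(x,y)/t),\qquad t\ge1 .
\end{equation}

\begin{proposition}\label{nash}
Let $p\ge2$ and $2<q<\infty$, and suppose that
\begin{equation}\label{res}
\|\vP_1(1+t\vD)^{-1}\|_{q,q}\le C\log(2t),\qquad t\ge1 .
\end{equation}
Then for every $\eps>0$ there is $C$ such that
\[
|\vp_t(x,x)|\le \frac{Ct^{2p/q+\eps}}{|B(x,\sqrt t)|},\qquad x\in M,\ t\ge1 .
\]
\end{proposition}

\begin{proof}
Fix $x\in M$ and a unit covector $\xi$ at $x$, and put
\[
k_t=\vp_t(\cdot,x)\xi,\qquad v(t)=|B(x,\sqrt t)|,\qquad n(t)=1+\|k_t\|_1 .
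\]
We write $X\preceq Y$ if, for every $\eps>0$, $X\le C_\eps t^\eps Y$ for all $t\ge1$. No constant depends on $x$ or $\xi$.

\medskip
{\it Step 1. A Nash inequality.} Let $0<\eps<1$, let $m\ge\nu/\eps$ be an integer, and let $t\ge1$. Suppose that a one-form $\omega$ satisfies
\begin{equation}\label{H}
|\omega|\le Le^{-d(x,\cdot)/(2\sqrt t)},\qquad \|(t\vD)^m\omega\|_2\le L .
\end{equation}
We claim that for $1\le a\le2$, with $C=C(\eps,m,L)$,
\begin{align}
\|\omega\|_2&\le Ct^{\nu\eps}v(t)^{\frac12-\frac1a}(1+\|\omega\|_a),\label{n1}\\
\|\omega\|_1&\le Ct^{\nu\eps}v(t)^{\frac12}\|\omega\|_2+C.\label{n2}
\end{align}
Let $\Omega=B(x,t^{(1+\eps)/2})$. By \eqref{H}, doubling and \eqref{vol}, the $L^1$ and $L^2$ norms of $\omega$ outside $\Omega$ are at most $Ct^{-\nu}$. Since $|\Omega|\le Ct^{\nu\eps}v(t)$, Cauchy--Schwarz gives \eqref{n2}.

Next let $\sigma=t^{1-\eps}$. The spectral theorem and \eqref{boch} give
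\[
\|(1-P_\sigma)|\omega|\|_2\le\sqrt\sigma\,\|d|\omega|\|_2\le\frac{\|(\sigma\vD)^{1/2}\omega\|_2}{\sqrt{1-A}}\le\tfrac12\|\omega\|_2+C\|(\sigma\vD)^m\omega\|_2 ,
\]
and the last term is at most $Ct^{-m\eps}\le Ct^{-\nu}$. Hence
\[
\|\omega\|_2\le2\|P_\sigma(1_\Omega|\omega|)\|_2+Ct^{-\nu}.
\]
For $y\in\Omega$, $(A)$ and $(B)$ give $\|p_\sigma(y,\cdot)\|_2^2=p_{2\sigma}(y,y)\le Ct^{\nu\eps}/v(t)$. This bounds $\|P_\sigma1_\Omega\|_{1,2}^2$, and interpolation with the $L^2$ contraction yields $\|P_\sigma1_\Omega\|_{a,2}\le Ct^{\nu\eps}v(t)^{1/2-1/a}$. Together with \eqref{vol}, this proves \eqref{n1}.

\medskip
{\it Step 2. Two applications.} By \eqref{crude} and the spectral theorem, $\omega=k_t$ satisfies \eqref{H} for every $m$. Taking $a=1$ gives
\begin{equation}\label{two}
\|k_t\|_2\preceq n(t)\,v(t)^{-1/2}.
\end{equation}
The form
\[
\omega=(1+t\vD)^{-m}k_{m+1}=\big(\vP_1(1+t\vD)^{-1}\big)^mk_1
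\]
also satisfies \eqref{H}, by \eqref{sub}, \eqref{crude} and the spectral theorem. The dual of \eqref{res} gives $\|\omega\|_{q'}\le C\log^m(2t)$. Moreover $\|k_t\|_2\le C\|\omega\|_2$ for $t\ge2m+2$, because then $e^{-t\lambda}\le Ce^{-(m+1)\lambda}(1+t\lambda)^{-m}$ for $\lambda\ge0$. For smaller $t$, both $\|k_t\|_2$ and $v(t)$ are bounded. Thus \eqref{n1} with $a=q'$ gives $\|k_t\|_2\preceq v(t)^{1/q-1/2}$, and \eqref{n2} for $k_t$ gives
\begin{equation}\label{one}
n(t)\preceq v(t)^{1/q}.
\end{equation}

\medskip
{\it Step 3. Using $V\in L^p$.} Estimate \eqref{one} suffices while the volume is small. Once the volume is large, $n$ stops growing. Indeed, $\partial_tk_t+(\vD+V)k_t=Vk_t$, and $e^{-t(\vD+V)}$ contracts $L^1$ by (i). Duhamel's formula gives
\[
n(t)\le n(\tau)+\int_\tau^t\|Vk_s\|_1\,ds,\qquad 1\le\tau\le t,
\]
while H\"older's inequality and \eqref{two} give
\[
\|Vk_s\|_1\le\|V\|_p\|k_s\|_1^{1-2/p}\|k_s\|_2^{2/p}\le C_\eps s^\eps\,v(s)^{-1/p}\,n(s).
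\]
Fix $\kappa>0$. Let $\tau$ be the supremum of those $s\in[1,t]$ for which $v(s)\le s^{p+\kappa}$, and let $\tau=1$ if there are none. As $v$ is left-continuous, \eqref{one} gives $n(\tau)\preceq t^{(p+\kappa)/q}$. For $\tau<s\le t$ we have $\|Vk_s\|_1\le Cs^{-1-\kappa/(2p)}n(s)$, so $n(t)\le Cn(\tau)$ by Gronwall's lemma. Now \eqref{two} gives
\[
|\vp_{2t}(x,x)|=\sup_\xi\|k_t\|_2^2\preceq t^{2(p+\kappa)/q}/v(t).
\]
Since $\kappa$ is arbitrary, the proposition follows by doubling. Times between $1$ and $2$ are covered by \eqref{crude} and \eqref{vol}.
\end{proof}

\subsection{The $L^q$ to $L^q$ estimates}\label{lq}

\begin{proposition}\label{lqprop}
If $0<A<1$, then \eqref{res} holds for $2<q<4/A$.
\end{proposition}

\begin{proof}
Put $\gamma=1-2/q$, so that $\gamma<1-A/2$.

\medskip
{\it Step 1. Co-closed forms.} This step is valid on any manifold on which \eqref{boch} holds. Let $\eta\in W^{1,2}$ satisfy $d^*\eta=0$. Where $\eta\ne0$, put $e=\eta/|\eta|$, let $\perp$ denote the component orthogonal to $e$, and put $X=(d|\eta|)^\perp$. On $\{\eta=0\}$ we have $\nabla\eta=0$ almost everywhere, and we put $X=0$. We claim that
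\begin{equation}\label{kato}
(1-A/2)\,\|X\|_2\le\|d\eta\|_2 .
\end{equation}
The component of $\nabla\eta$ along $e$ is $d|\eta|$. Also $\iota_ed\eta=\nabla_e\eta-d|\eta|$, and this form is orthogonal to $e$. Therefore
\[
|\nabla\eta|^2\ge|d|\eta||^2+|(\nabla_e\eta)^\perp|^2=|d|\eta||^2+|X+\iota_ed\eta|^2 .
\]
We may assume $\|X\|_2>\|d\eta\|_2$. Since $|\iota_ed\eta|\le|d\eta|$, the first inequality in \eqref{boch} gives
\[
\|d\eta\|_2^2\ge(1-A)\|X\|_2^2+\big(\|X\|_2-\|d\eta\|_2\big)^2 ,
\]
which is \eqref{kato}. Using $\gamma<1-A/2$ and \eqref{boch} again, we obtain $c>0$, depending only on $A$ and $q$, such that
\begin{equation}\label{coer}
\|d\eta\|_2^2-\gamma^2\|X\|_2^2\ge c\|\nabla\eta\|_2^2 .
\end{equation}

\medskip
{\it Step 2. Exact forms.} We show that
\begin{equation}\label{grad}
\|dP_s\|_{q,q}\le Cs^{-1/2},\qquad s>0 .
\end{equation}
Let $Q=4/A>4$, and let $f=P_s1_E$ with $|E|<\infty$. Then $0\le f\le1$, and $df=\vP_{s/2}\,dP_{s/2}1_E$ lies in $W^{1,2}\cap L^\infty$. Put $w=|df|^{Q/2-2}$ and $\eta=w\,df\in W^{1,2}$. We have $d\eta=dw\wedge df$ and $d^*\eta=w\Delta f-\langle dw,df\rangle$. Moreover
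\[
|dw\wedge df|^2+\langle dw,df\rangle^2=|dw|^2|df|^2=\beta^2|d|\eta||^2,
\]
where $\beta=(Q-4)/(Q-2)=2(1-A)/(2-A)$. By \eqref{boch},
\[
\sqrt{1-A}\,\|\nabla\eta\|_2\le\beta\|\nabla\eta\|_2+\|w\Delta f\|_2 .
\]
As $\beta<\sqrt{1-A}$, this gives $\|\nabla\eta\|_2\le C\|w\Delta f\|_2$. Since $|\eta|^2=|df|^{Q-2}$, integration by parts and H\"older's inequality give
\begin{align*}
\|df\|_Q^Q=\int_M f\,d^*(|\eta|^2df)&\le\int_M|df|^{Q/2}\big(w|\Delta f|+2|\nabla\eta|\big)\\
&\le C\|df\|_Q^{Q/2}\|w\Delta f\|_2\le C\|df\|_Q^{Q-2}\|\Delta f\|_{Q/2}.
\end{align*}
By (ii), $\|\sqrt s\,dP_s1_E\|_Q\le C|E|^{1/Q}$. The operators $\sqrt s\,dP_s$ are also uniformly bounded on $L^2$. Since $2<q<Q$, the restricted-type form of the Marcinkiewicz theorem \cite[Chapter 4, \S5]{BS} gives \eqref{grad}.

\medskip
{\it Step 3. A change of gauge.} Let $t\ge1$, let $\varphi$ be a smooth compactly supported one-form with $\|\varphi\|_q=1$, and let $\omega=(1+t\vD)^{-1}\varphi$. By (ii), $\|d(1+t\Delta)^{-1}\|_{q',q'}\le Ct^{-1/2}$. Since $d^*\omega=(1+t\Delta)^{-1}d^*\varphi$, duality shows that
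\[
G=|\varphi|+\sqrt t\,|d^*\omega|\in L^2\qquad\text{satisfies}\qquad\|G\|_q\le C .
\]
We prove the following, with $C$ independent of $t$, $\varphi$ and $\delta$.

\smallskip
{\it For every $\delta>0$ there is a function $u\in W^{1,2}(M)$ such that each of $\omega+du$ and $u/\sqrt t$ is the sum of a term of $L^q$ norm at most $C$ and a term of $L^2$ norm at most $\delta$.}
\smallskip

Let $R=\sqrt t$ and $N=M\times S$, where the circle $S=\mathbb R/2\pi R\mathbb Z$ has coordinate $z$ and its measure is normalized to have mass one. On $N$ we have $\Ric\ge-V$, and \eqref{sp} holds by integration in $z$. So \eqref{boch} and \eqref{coer} hold on $N$. Call a function or form on $N$ {\it odd} if it changes sign under $z\mapsto z+\pi R$. By Wirtinger's inequality,
\begin{equation}\label{wirt}
\|\eta\|_2\le R\|\nabla\eta\|_2\qquad\text{for odd }\eta\in W^{1,2}(N).
\end{equation}
The form $\tilde\omega=\cos(z/R)\,\omega$ is odd and smooth, and on $N$
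\[
\vD\tilde\omega=t^{-1}\cos(z/R)\,\varphi,\qquad d^*\tilde\omega=\cos(z/R)\,d^*\omega .
\]

For $K>1$ put $b_K(r)=\min\{K,\max\{r,1/K\}\}^{q/2-1}$ and $\Phi(r)=\int_0^rb_K(s)s\,ds$. The functional $U\mapsto\int_N\Phi(|\tilde\omega+dU|)$ on odd functions in $W^{1,2}(N)$ is convex and continuous, and it is coercive by \eqref{wirt}. Let $U$ be a minimizer, and put
\[
\theta=\tilde\omega+dU,\qquad b=b_K(|\theta|),\qquad\eta=b\,\theta .
\]
The form $\eta$ is odd. It is orthogonal to the differentials of odd functions by minimality, and to those of even functions by parity. Hence $d^*\eta=0$.

We check that $\theta\in W^{1,2}(N)$. The map $\zeta\mapsto b_K(|\zeta|)\zeta$ is Lipschitz and strongly monotone, so difference quotients give $U\in W^{2,2}_{loc}$ \cite[Chapter 8]{Gi}. For a compactly supported Lipschitz function $\chi$ with $0\le\chi\le1$ and $|d\chi|\le1$, Bochner's formula reads
\[
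\int_N\langle\nabla\theta,\nabla(\chi^2\eta)\rangle+\chi^2\Ric(\theta,\eta)=\int_N\langle d\tilde\omega,d(\chi^2\eta)\rangle-2\chi\langle d\chi,\eta\rangle\,d^*\theta .
\]
Here $\langle\nabla\theta,\nabla\eta\rangle\ge b|\nabla\theta|^2$, $|\nabla\eta|\le Cb|\nabla\theta|$ and $\Ric(\theta,\eta)\ge-Vb|\theta|^2$. Young's inequality gives $\|\chi\nabla\theta\|_2\le C_K(\|\theta\|_2+\|d\tilde\omega\|_2)$. Letting $\chi\uparrow1$ shows that $\theta$, and hence $\eta$ and $b\eta$, belong to $W^{1,2}(N)$.

Now comes the main computation. On $\{1/K<|\theta|<K\}$ we have $b=|\eta|^\gamma$, and elsewhere $db=0$ almost everywhere. Thus, with $X$ as in Step 1,
\[
|d\log b\wedge\eta|\le\gamma|X|,\qquad |d^*(b\eta)|=|\langle db,\eta\rangle|\le b|\nabla\eta| .
\]
Since $d\tilde\omega=d\theta=d(\eta/b)$, we have pointwise
\[
\langle d\tilde\omega,d(b\eta)\rangle=|d\eta|^2-|d\log b\wedge\eta|^2\ge|d\eta|^2-\gamma^2|X|^2 .
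\]
Integrating, and using \eqref{coer} and \eqref{wirt}, we get
\begin{align*}
c\|\nabla\eta\|_2^2&\le\int_N\langle\vD\tilde\omega,b\eta\rangle-d^*\tilde\omega\;d^*(b\eta)\\
&\le t^{-1}\|b\varphi\|_2\|\eta\|_2+\|b\,d^*\omega\|_2\|\nabla\eta\|_2\le2R^{-1}\|bG\|_2\|\nabla\eta\|_2 .
\end{align*}
By \eqref{wirt} once more, $\|\eta\|_2\le C_0\|bG\|_2$ with $C_0=2/c$. Where $|\theta|\ge2C_0G$, we have $C_0bG\le|\eta|/2$. Elsewhere, $b\le(2C_0G+1/K)^{q/2-1}$. Consequently
\[
\|\eta\|_2\le C\|G\|_q^{q/2}+CK^{1-q/2}\|G\|_2\le C
\]
for all large $K$. By the definition of $b$, it follows that
\begin{equation}\label{split}
\|1_{\{|\theta|\le K\}}\theta\|_q\le C,\qquad\|1_{\{|\theta|>K\}}\theta\|_2\le CK^{1-q/2}.
\end{equation}
Finally let $u=2\int_SU\cos(z/R)$. If $\theta_M$ is the component of $\theta$ along $M$, then
\[
\omega+du=2\int_S\theta_M\cos(z/R),\qquad u/R=-2\int_S\theta(\partial_z)\sin(z/R).
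\]
The claim follows from \eqref{split} on taking $K$ large.

\medskip
{\it Step 4. Removing the gauge.} Let $\psi=\omega+du$. Write $dP_sd^*$ for the bounded operator $(dP_{s/2})(dP_{s/2})^*$. Then $-\partial_s\,dP_su=dP_sd^*(\psi-\omega)$, and $\vP_1\omega=\vP_1\psi-dP_1u$. Hence
\[
\vP_1\omega=\vP_1\psi-\int_1^tdP_sd^*\psi\,ds-dP_tu+\int_1^tdP_s(d^*\omega)\,ds .
\]
On both $L^q$ and $L^2$, the operators $\vP_1$, $dP_s$ and $dP_sd^*$ have norms at most $C$, $Cs^{-1/2}$ and $C/s$ respectively, by (i), (ii) and \eqref{grad}. Recall also that $\|d^*\omega\|_q\le Ct^{-1/2}$. By Step 3, $\vP_1\omega$ is therefore the sum of a term of $L^q$ norm at most $C\log(2t)$ and a term of $L^2$ norm at most $C\delta\log(2t)$. Letting $\delta\to0$ and applying Fatou's lemma gives $\|\vP_1\omega\|_q\le C\log(2t)$. This is \eqref{res}.
\end{proof}

\subsection{Proof of Theorem \ref{better}}\label{end}

Since $V$ is bounded, $V\in L^p$ with $p<2$ implies $V\in L^2$. So we may assume $p\ge2$. Let $\alpha=(p/2+\eps)A$. We have
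\begin{equation}\label{diag}
|\vp_t(x,x)|\le\frac{C(1+t)^\alpha}{|B(x,\sqrt t)|},\qquad x\in M,\ t>0 .
\end{equation}
Indeed, if $t\le1$, or if $A=0$ (so that $V=0$), this follows from (i) and $(B)$. Otherwise it follows from Propositions \ref{nash} and \ref{lqprop} with $q$ close to $4/A$, because $2p/q\to pA/2$.

By doubling, Proposition \ref{off} applies with $\Lambda(z,r)=C(1+r^2)^\alpha/|B(z,r)|$. For every $c<1/4$ it turns \eqref{diag} into
\[
|\vp_t(x,y)|\le\frac{Ct^\alpha}{|B(x,\sqrt t)|}\exp(-c\,d^2(x,y)/t),\qquad t\ge1 .
\]
Together with \eqref{crude}, this is \eqref{goal}. Theorem \ref{better}, and with it Theorem \ref{main}, is proved. \qed

\end{document}
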